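\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{{\mathbb S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Wave operators and bound states]{Wave operators for continuous and lattice Schr\"odinger operators with few bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_V=-\Delta+V$ act in $L^2(\R^d)$ or $\ell^2(\Z^d)$, $d\ge2$, with $V$ real and bounded. We prove that information on the bound states alone forces scattering. In $\R^d$, the M{\o}ller wave operators exist if the negative eigenvalues of $H_V$ and $H_{-V}$ belong to $\ell^\gamma$ for some $\gamma<d/2$. On $\Z^d$, the analogous condition on the eigenvalues of $H_V$ outside $[0,4d]$ yields wave operators on a set of momenta which covers almost every energy. In particular, a lattice operator without bound states has absolutely continuous spectrum of infinite multiplicity on the whole band. The exponent $d/2$ is sharp in both settings.
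\end{abstract}

\maketitle

{\bf AMS Mathematics Subject Classification:} 35P25; 47A40, 35J10, 47B39

{\bf Keywords:} Schr\"odinger operators, bound states, wave operators, oscillating potentials

\section{Introduction}

We are concerned with the long-time dynamics generated by
\[
H_V:=H_0+V,\qquad H_0:=-\Delta,
\]
in $L^2(X)$, where $X=\R^d$ or $X=\Z^d$, $d\ge2$, and $V:X\to\R$ is bounded and measurable. On the lattice, $(H_0u)(n)=\sum_{|m-n|=1}(u(n)-u(m))$, so that $\sigma(H_0)=[0,4d]$. No pointwise decay and no smoothness of $V$ will be assumed. For $E<0$, let $N(E;V)$ be the rank of the spectral projection of $H_V$ for $(-\infty,E)$, and put
\[
L_\gamma(V):=\gamma\int_{-\infty}^0|E|^{\gamma-1}N(E;V)\,dE,\qquad\gamma>0.
\]
Thus $L_\gamma(V)<\infty$ means that the negative spectrum consists of eigenvalues $E_j$ with $\sum_j|E_j|^\gamma<\infty$. We ask whether the condition
\begin{equation}\label{two}
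L_\gamma(V)+L_\gamma(-V)<\infty
\end{equation}
implies the existence of the M{\o}ller wave operators
\begin{equation}\label{wo}
\Omega_\pm u:=\lim_{t\to\pm\infty}e^{itH_V}e^{-itH_0}u.
\end{equation}
On the lattice, $H_{-V}$ is unitarily equivalent to $4d-H_V$, so there \eqref{two} concerns the spectrum of a single operator.

Conditions like \eqref{two} are known to influence the spectral type. On the half-line, Damanik and Killip \cite{DK} proved that finitely many bound states leave no room for embedded singular spectrum. Damanik and Remling \cite{DR} showed that \eqref{two} with $\gamma=1/2$ preserves the absolutely continuous (a.c.) spectrum, and Safronov \cite{S} extended this, with the same exponent, to $\R^d$. These results do not describe the dynamics. On $\Z^d$, $d\ge2$, the influence of the bound states on $V$ was examined in \cite{DHKS}. We know of no corresponding theorem on the a.c.\ spectrum there.

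The right exponent is suggested by the work of Raikov \cite{R}. He considered $V=\eta W$ in $\R^d$, where $\eta$ oscillates with zero mean and $|W|$ behaves regularly like $|x|^{-\rho}$, $0<\rho<1$. Under suitable assumptions he found
\[
N(E;\pm V)\asymp|E|^{\frac d2(1-\frac1\rho)},\qquad E\uparrow0.
\]
So $\gamma=1/2$ reaches only $\rho>d/(d+1)$, while the range $\rho>1/2$, natural from one-dimensional theory, corresponds to $\gamma<d/2$.

Size conditions of one-dimensional strength do not suffice by themselves: Becker and Yang \cite{BY} disproved Simon's conjecture that $\int V^2|x|^{1-d}dx<\infty$ preserves the a.c.\ spectrum. For rough, slowly decaying potentials, wave operators have been constructed in one dimension by Christ and Kiselev \cite{CK}, and for random potentials by Bourgain \cite{B}. Denisov \cite{D3} constructed them for a wave equation in $\R^3$ whose coefficient is a divergence and obeys pointwise bounds.

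Here we prove that \eqref{two} with any $\gamma<d/2$ implies the existence of the limits \eqref{wo} for all $u\in L^2(\R^d)$ (Theorem \ref{t2} (i)). On the lattice, we obtain them for the momenta at which the dispersion relation is convex or concave. This is enough to conclude that
\[
\sigma(H_V)\subset[0,4d]\quad\Longrightarrow\quad (H_V)_{\rm ac}\ \text{is unitarily equivalent to}\ H_0,
\]
and the same conclusion holds under \eqref{two} with $\gamma<d/2$ (Theorem \ref{t2} (ii)). For $\gamma=d/2$ the wave operators may fail to exist (Theorem \ref{t2} (iii)). The existence statements follow from Theorem \ref{t1}, in which the hypothesis on $H_{-V}$ is replaced by an upper bound on the mean of $V$.

In the proof we divide the wave function by the free WKB exponential and replace the time $s$ by $\zeta s$. For $\Im\zeta<0$, the resulting equation is dissipative, up to the effect of the bound states. This effect is cancelled by a weight which is bounded on average over the directions. Cauchy's theorem then gives information at most real times, and a chaining argument gives it at all times.

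Several ingredients have precedents. Passing to a complex parameter is the basis of the methods of Killip \cite{K} and Denisov \cite{D1,D2} for the a.c.\ spectrum. The exponential conjugations are of the type used by Agmon \cite{A} and Davies \cite{Da}. The dissipation is related to the standard propagation estimates of \cite{DG}, and the chaining follows the Rademacher--Menshov pattern. Localizing the bound states at their own length scales appears in \cite{DR,S}, and our length function resembles that of Shen \cite{Sh}.

Section 2 collects the known facts we need. The results are stated and discussed in Section 3, and proved in Section 4.

\section{Auxiliary Results}

Scalar products are linear in the first argument. For a sesquilinear form $a$ we write $a[u]=a(u,u)$, and we denote an operator and its form by the same letter. If $q$ is a nonnegative form, then polarization gives
\begin{equation}\label{pol}
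|a[u]|\le q[u]\ \text{ for all }u\quad\Longrightarrow\quad|a(u,v)|\le2q[u]^{1/2}q[v]^{1/2}.
\end{equation}
On $\Z^d$, integrals over $X$ are sums. An edge in direction $j$ is a pair $e=(n,m)$ with $m=n+{\bf e}_j$. We set $\nabla_eu=u(m)-u(n)$ and $\|\nabla u\|^2=\sum_e|\nabla_eu|^2$. Thus $H_0[u]=\|\nabla u\|^2$ in both settings.

\begin{proposition}[\cite{LT,HS}]\label{pLT}
Let $\gamma>0$ if $X=\R^d$, and $\gamma\ge1$ if $X=\Z^d$. Then $L_\gamma(V)\le C_{\gamma,d}\int_XV_-^{\gamma+d/2}$. Here $V$ need not be bounded.
\end{proposition}

Next we recall the form of the free waves. Let $h$ be the symbol of $H_0$. If $X=\R^d$, put
\[
h(\xi)=|\xi|^2,\qquad\cB=\R^d,\qquad\cV=\R^d\setminus\{0\},\qquad S(t,x)=\frac{|x|^2}{4t}.
\]
If $X=\Z^d$, put
\begin{gather*}
h(\xi)=\sum_j(2-2\cos\xi_j),\qquad\cB=(-\tfrac\pi2,\tfrac\pi2)^d,\qquad\cV=\{v:0<|v_j|<2\ \text{for all }j\},\\
S(t,x)=\sum_j\Big(x_j\arcsin\frac{x_j}{2t}+\sqrt{4t^2-x_j^2}-2t\Big).
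\end{gather*}
In both cases $\nabla h(\nabla S)=x/t$ and $\partial_tS=-h(\nabla S)$ for $x/t\in\cV$. For a smooth function $F=F(t,v)$, supported in a fixed compact set of velocities $v\in\cV$, define
\[
\psi_F(t,x):=e^{iS(t,x)}t^{-d/2}F(t,x/t),\qquad x\in X.
\]

\begin{proposition}\label{pfree}
{\rm (i)} Let the Fourier transform $\hat u$ belong to $C_0^\infty(\cB\cap(\nabla h)^{-1}\cV)$. Then there is a time-independent $F\in C_0^\infty(\cV)$ such that $\|e^{-itH_0}u-\psi_F(t)\|\to0$ as $t\to+\infty$.

{\rm (ii)} For large $t$,
\begin{equation}\label{res}
\|(\partial_t+iH_0)\psi_F-\psi_{\partial_tF}\|\le Ct^{-2}\|F(t,\cdot)\|_{C^2}.
\end{equation}
\end{proposition}

Part (i) is the method of stationary phase \cite[Section 7.7]{H}. For (ii), write $\psi_F=e^{iS}f$. Taylor's formula and the identities for $S$ give
\[
e^{-iS}(\partial_t+iH_0)e^{iS}f=\Big(\partial_t+\frac xt\cdot\nabla+\frac d{2t}\Big)f+O\big(t^{-2-d/2}\|F(t,\cdot)\|_{C^2}\big),
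\]
and the first term on the right equals $t^{-d/2}(\partial_tF)(t,x/t)$.

\begin{proposition}\label{pIMS}
Let $\ell:\R^d\to[\ell_0,\infty)$, $\ell_0>0$, be $1$-Lipschitz. There are points $x_k$ and real Lipschitz functions $\chi_k$, supported in the balls $B(x_k,\ell(x_k)/2)$, such that $\sum_k\chi_k^2=1$ and
\[
H_V[u]\ge\sum_kH_V[\chi_ku]-C\langle\ell^{-2}u,u\rangle.
\]
\end{proposition}

This is IMS localization for a Whitney covering (cf.\ \cite[Section 1.4]{H}). Take a maximal family of disjoint balls $B(x_k,\ell(x_k)/20)$. The concentric balls of radii $\ell(x_k)/8$ cover $\R^d$, and those of radii $\ell(x_k)/2$ have bounded overlap. Normalizing the functions $(1-4|x-x_k|/\ell(x_k))_+$ gives $\chi_k$ with $\sum_k|\nabla\chi_k|^2\le C\ell^{-2}$. The difference $\sum_kH_V[\chi_ku]-H_V[u]$ equals $\int\sum_k|\nabla\chi_k|^2|u|^2$ in $\R^d$. On $\Z^d$ it equals $\sum_{e,k}(\nabla_e\chi_k)^2\Re(\overline{u(n)}u(m))$.

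\section{Main Results}

Let $\cH_\cB$ be the space of $u\in L^2(X)$ whose Fourier transform vanishes outside $\cB$. For $X=\R^d$ this is the whole space. On the lattice we also use the unitary operator $(\mathcal Ju)(n)=(-1)^{n_1+\dots+n_d}u(n)$, which shifts momenta by $(\pi,\dots,\pi)$.

\begin{theorem}\label{t1}
Let $X=\R^d$ or $X=\Z^d$, $d\ge2$, and let $V$ be real and bounded. Assume that $L_\gamma(V)<\infty$ for some $\gamma\in(0,d/2)$, and that for some $\nu<d-1$,
\begin{equation}\label{mean}
\int_XV(x)\,(1-|x|/R)_+^2\,dx\le CR^\nu,\qquad R\ge1.
\end{equation}
Then the limits \eqref{wo} exist for every $u\in\cH_\cB$.
\end{theorem}

Note that \eqref{mean} is one-sided and involves $V$ rather than $|V|$. Our next theorem has purely spectral hypotheses.

\begin{theorem}\label{t2}
Let $d\ge2$, let $V$ be real and bounded, and let $0<\gamma<d/2$.

{\rm (i)} If $X=\R^d$ and \eqref{two} holds, then the wave operators \eqref{wo} exist on all of $L^2(\R^d)$.

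{\rm (ii)} Let $X=\Z^d$. Assume that the spectrum of $H_V$ outside $[0,4d]$ consists of eigenvalues $E_j$ which, counted with multiplicity, satisfy
\[
\sum_j\operatorname{dist}(E_j,[0,4d])^\gamma<\infty.
\]
Then the wave operators exist on $\cH_\cB\oplus\mathcal J\cH_\cB$. Moreover, the a.c.\ part of $H_V$ is unitarily equivalent to $H_0$, so it has infinite multiplicity at almost every point of $[0,4d]$.

{\rm (iii)} In both settings, the potential
\begin{equation}\label{ex}
V_*(x)=(2+|x|^2)^{-1/2}\big(\ln(2+|x|^2)\big)^{-1}
\end{equation}
satisfies $L_{d/2}(V_*)+L_{d/2}(-V_*)<\infty$, but the wave operators for $H_{V_*}$ and for $H_{-V_*}$ do not exist on $\cH_\cB$.
\end{theorem}

By (iii), neither $\gamma=d/2$ nor $\nu=d-1$ can be allowed in Theorem \ref{t1}. We now give sufficient conditions in terms of the potential.

\begin{corollary}\label{cor}
Let $X=\R^d$, $d\ge2$, and let $V$ be real and bounded. The wave operators exist on $L^2(\R^d)$ in each of the following cases.

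{\rm (i)} $V_-\in L^p$ for some $p<d$, and $\int_{|x|<R}V_+\,dx=O(R^\nu)$ for some $\nu<d-1$.

{\rm (ii)} $V=\dv A+Q$ in the sense of distributions, with real $A\in L^{2p}$ and $Q\in L^p$, where $d/2<p<d$.

{\rm (iii)} Almost surely, when $V=\sum_{n\in\Z^d}v_n\alpha_nb(\cdot-n)$. Here $b$ is bounded with compact support, $(v_n)\in\ell^r$ for some $r<2d$, and the $\alpha_n\in[-1,1]$ are independent random variables with mean zero.
\end{corollary}

{\em Remarks}: (i) For $V\ge0$ equal to the indicator function of a set $G$, Cook's method (see \cite[Sections XI.3--4]{RS}) gives wave operators when $|G\cap B(0,R)|=O(R^\nu)$ with $\nu<d-2$. Corollary \ref{cor} (i) allows every $\nu<d-1$. Conditions of this $L^1$ type were shown to preserve the a.c.\ spectrum in \cite{LNS1,DKu}.

(ii) The zero-mean potentials of \cite{R} are $V=W\Delta\varphi$ with $\varphi\in C^2_{\rm b}$, $W=O(|x|^{-\rho})$ and $\nabla W=O(|x|^{-\rho-1})$. Taking $A=W\nabla\varphi$ and $Q=-\nabla W\cdot\nabla\varphi$, we obtain wave operators for all $\rho>1/2$.

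(iii) Let $d\ge3$, $V\in L^r\cap L^\infty$ with $r<2d$, and let $\hat V$ be square integrable near the origin. Then Corollary \ref{cor} (ii) applies, with $Q\in L^2\cap L^\infty$ a smooth low-frequency part of $V$ and $A=\nabla\Delta^{-1}(V-Q)\in L^r\cap L^\infty$. For $r=d+1$ and $V\to0$, the a.c.\ spectrum of such operators was found in \cite{LNS2}.

(iv) We do not claim asymptotic completeness or absence of singular spectrum. Additional scattering channels can occur even when the wave operators exist \cite{Y}. On the lattice, we do not know whether the limits exist for the remaining momenta.

\section{Proofs of the Main Results}

Theorem \ref{t1} is proved in Subsections 4.1--4.6. There we assume its hypotheses and write $H=H_V$ and $p=\gamma+d/2\in(1,d)$.

\medskip
{\bf 4.1.} We first convert the information on the eigenvalues into an operator inequality.

\begin{lemma}\label{lU}
There is a $1$-Lipschitz function $\ell$ on $\R^d$ with $\inf\ell>0$ such that $U:=\ell^{-2}$ belongs to $L^p(\R^d)$, tends to zero at infinity, and satisfies $H+U\ge0$ in $L^2(X)$.
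\end{lemma}

\begin{proof}
Call $r\in(0,1+|x|]$ admissible at $x\in\R^d$ if $H[u]\ge-r^{-2}\|u\|^2$ for all $u$ in the form domain which vanish outside $B(x,r)$. The admissible radii form an interval containing $(0,\ell_0]$, where $\ell_0=(1+\|V\|_\infty)^{-1/2}$. Let $\ell(x)$ be its right endpoint. If $r$ is admissible at $x$ and $r>|x-y|$, then $r-|x-y|$ is admissible at $y$. Hence $\ell$ is $1$-Lipschitz.

Let $r>\ell_0$. For each $x\in\{\ell<r\}\setminus B(0,r)$, the ball $B(x,r)$ carries a function $u$ with $H[u]<-r^{-2}\|u\|^2$. Such functions with centres at distance at least $2r+1$ are orthogonal, both in $L^2(X)$ and with respect to the form $H$. By the variational principle, a $(2r+1)$-separated family of such centres has at most $N(-r^{-2};V)$ elements. Taking a maximal family, we see that $\{\ell<r\}$ is bounded and
\[
|\{\ell<r\}|\le Cr^d\big(1+N(-r^{-2};V)\big).
\]
Therefore $\ell\to\infty$ at infinity, and
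\[
\int_{\R^d}\ell^{-2p}dx\le C\int_0^{\ell_0^{-2}}t^{\gamma-1}\big(1+N(-t;V)\big)dt<\infty.
\]
In Proposition \ref{pIMS} we have $H[\chi_ku]\ge-4\ell(x_k)^{-2}\|\chi_ku\|^2$, and $\ell\le\frac32\ell(x_k)$ on $\supp\chi_k$. So $H\ge-C\ell^{-2}$ with some $C\ge1$. It remains to replace $\ell$ by $C^{-1/2}\ell$.
\end{proof}

The values of $U$ on any unit cube are comparable. Hence H\"older's inequality gives, in both settings,
\begin{equation}\label{Umean}
\int_{X\cap B(0,R)}U\le CR^{d-d/p},\qquad R\ge1.
\end{equation}

\medskip
{\bf 4.2.} Next we construct the weight which will cancel the effect of $U$. We write $\partial_r=|x|^{-1}x\cdot\nabla$.

\begin{lemma}\label{lT}
For each $\eps\in(0,1)$ there is a Lipschitz function $\Theta:\R^d\to[0,\infty)$ such that, almost everywhere,
\begin{equation}\label{HJ}
|\nabla\Theta|^2\le\eps\,\partial_r\Theta,\qquad|\nabla\Theta|\le\eps,\qquad U\le\eps\,\partial_r\Theta\ \text{ for large }|x|.
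\end{equation}
Moreover, for all $R>0$,
\begin{equation}\label{Tmean}
\int_{B(0,R)}\Theta\,dx\le C_\eps R^d,\qquad\int_{B(0,R)}\partial_r\Theta\,dx\le C_\eps R^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=\min\{U/\eps,\eps/4\}$. Then $Y=\lambda^{-2}$ with a $1$-Lipschitz function $\lambda\ge2$. For $r>0$ and $\omega\in\Sp$, define
\begin{gather*}
g(r,\omega)=\max_{\vartheta\in\Sp}\Big(Y(r\vartheta)-\frac\eps8|\vartheta-\omega|^2\Big)\in(0,\eps/4],\\
\Theta_\omega(x)=\frac\eps4(|x|-\omega\cdot x)+\int_0^{|x|}g(r,\omega)\,dr.
\end{gather*}
At $x=r\vartheta$ we have $\nabla\Theta_\omega=\frac\eps4(\vartheta-\omega)+g\vartheta$. Hence
\[
\partial_r\Theta_\omega=\frac\eps8|\vartheta-\omega|^2+g\ge Y,\qquad
|\nabla\Theta_\omega|^2\le\frac{\eps^2}8|\vartheta-\omega|^2+2g^2\le\eps\,\partial_r\Theta_\omega,
\]
and in particular $|\nabla\Theta_\omega|\le\eps$. These inequalities are preserved by finite minima. Being convex constraints on the gradient, they are also preserved by locally uniform limits. They therefore hold for $\Theta=\inf_\omega\Theta_\omega$. Since $Y=U/\eps$ for large $|x|$, this proves \eqref{HJ}.

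We have $\Theta(r\omega)\le\Theta_\omega(r\omega)\le\int_0^\infty g(r',\omega)dr'$ and $\partial_r\Theta\ge0$. So \eqref{Tmean} follows once we show that $g\in L^1(dr\,d\omega)$.

Fix $r$ and $\omega$, and let $\vartheta$ realize the maximum defining $g$. Then $g\le Y(r\vartheta)$ and $|\vartheta-\omega|\le C_\eps/\lambda(r\vartheta)$. Put $a(x)=\min\{1,\lambda(x)/(2|x|)\}$. On the cap $|\vartheta'-\vartheta|\le a(r\vartheta)$, the values of $\lambda$ and $a$ at $r\vartheta'$ lie between $1/2$ and $3/2$ times their values at $r\vartheta$. Averaging over this cap gives
\[
g(r,\omega)\le C\int_{\Sp}(Ya^{1-d})(r\vartheta')\,{\bf 1}\big\{|\vartheta'-\omega|\le C_\eps(a+\lambda^{-1})(r\vartheta')\big\}\,d\vartheta'.
\]
Integrate in $\omega$ and use $(a\lambda)^{-1}\le1+2rY$:
\[
\int_{\Sp}g(r,\omega)\,d\omega\le C_\eps\int_{\Sp}\big(Y+r^{d-1}Y^d\big)(r\vartheta')\,d\vartheta'.
\]
Thus $\iint g\le C_\eps\int_{\R^d}(Y|x|^{1-d}+Y^d)\,dx$. This is finite because $Y\in L^p\cap L^\infty$ and $p<d$.
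\end{proof}

\medskip
{\bf 4.3.} We now reduce the theorem to an estimate on one time scale. Fix a time-independent $F\in C_0^\infty(\cV)$ and write
\[
f(t,x)=t^{-d/2}F(x/t),\qquad\psi=\psi_F=e^{iS}f.
\]
Define $\kappa>0$ by $1+2\kappa=\min\{2,\,d-\nu,\,d/p\}$. We shall find $\delta_0>0$ such that, for all large $T$,
\begin{equation}\label{goal}
\|e^{-i(t-T)H}\psi(T)-\psi(t)\|\le CT^{-\kappa/8},\qquad T\le t\le e^{\delta_0}T.
\end{equation}
Summing \eqref{goal} over a geometric sequence of times shows that $e^{itH}\psi(t)$ converges as $t\to+\infty$. The vectors in Proposition \ref{pfree} (i) are dense in $\cH_\cB$, so $\Omega_+$ exists on $\cH_\cB$. Complex conjugation then gives $\Omega_-$.

Choose a bounded open set $O\supset\supp F$ with $\overline O\subset\cV$. Choose a real $\chi\in C_0^\infty(O)$ and $\delta_0\in(0,1/2)$ such that $\chi=1$ near $\bigcup_{1\le s\le e^{3\delta_0}}s\supp F$. Put
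\[
\Lambda=X\cap TO,\qquad I=[T,e^{3\delta_0}T].
\]
Let $H_\Lambda$ be the Dirichlet restriction of $H$ to $\Lambda$. Its form domain $\mathcal Q$ is ${\rm H}^1_0(\Lambda)$ or $\ell^2(\Lambda)$, and functions in it are extended by zero. For $s\in I$, the function $\psi(s)$ is supported away from the boundary of $\Lambda$, so $H_\Lambda\psi=H\psi$. From now on $T$ is large, and all constants are independent of $T$ and of $s\in I$.

For $x$ within a bounded distance of $\Lambda$, the velocity $x/s$ stays in a fixed compact subset of $\cV$. In particular $c_0\le|x|/s\le C$ with some $c_0>0$. Also, $S(\zeta s,x)$ is analytic in $\zeta$ near a fixed disc $|\zeta-1|\le r_0$, and its second derivatives in $x$ are $O(T^{-1})$ there.

\begin{lemma}\label{lf}
For $s\in I$ and $f=f(s)$,
\[
(H+U)[f]+\langle Uf,f\rangle\le CT^{-1-2\kappa}.
\]
\end{lemma}

\begin{proof}
Take $R=CT$ with $\supp f\subset B(0,R/2)$. Put $\chi_R=(1-|x|/R)_+$ and $b=8\|F\|_\infty^2T^{-d}$, so that $|f|^2\le\frac12b\chi_R^2$. The function $f_1=(b\chi_R^2-|f|^2)^{1/2}$ vanishes outside $B(0,R)$ and has Lipschitz constant $O(T^{-1-d/2})$. Since $(H+U)[f_1]\ge0$,
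\[
(H+U)[f]\le\|\nabla f\|^2+\|\nabla f_1\|^2+b\int_X(V+U)\chi_R^2\le C\big(T^{-2}+T^{\nu-d}+T^{-d/p}\big)
\]
by \eqref{mean} and \eqref{Umean}. The bound on $\langle Uf,f\rangle$ follows from \eqref{Umean}.
\end{proof}

\medskip
{\bf 4.4.} This subsection contains the dissipativity estimate on which the proof rests. Let $\Theta$ be as in Lemma \ref{lT}. If $X=\R^d$, put $\Theta_X=\Theta$ and $\tilde u=u$. If $X=\Z^d$, let $K_n$ be the unit cube centred at $n$, put $\Theta_X(n)=\int_{K_n}\Theta$, and let $\tilde u=u(n)$ on $K_n$. For $u\in\mathcal Q$ define
\begin{gather*}
M[u]=\int_{\R^d}\partial_r\Theta\,|\tilde u|^2dx,\\
q[u]=(H+U)[u]+M[u]+T^{-1}\|u\|^2+\begin{cases}0,&X=\R^d,\\ \|\nabla u\|^2,&X=\Z^d.\end{cases}
\end{gather*}
By \eqref{HJ}, for $T\ge T(\eps)$ we have
\begin{equation}\label{UM}
\langle Uu,u\rangle\le C\eps M[u],
\end{equation}
with $C$ independent of $\eps$. Introduce the phase and the form
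\begin{gather*}
\Phi(\zeta,s,x)=S(\zeta s,x)+(\zeta-1)\Theta_X(x),\\
G_\zeta(u,v)=\zeta H\big(e^{i\Phi}u,e^{i\overline\Phi}v\big)+\langle(\partial_s\Phi)u,v\rangle,\qquad u,v\in\mathcal Q.
\end{gather*}
Thus $G_\zeta$ is the form of $\zeta e^{-i\Phi}H_\Lambda e^{i\Phi}+\partial_s\Phi$. It depends on $s$, is analytic in $\zeta$, and is Hermitian for real $\zeta$. We write $G'_\zeta=\partial_\zeta G_\zeta$.

\begin{lemma}\label{lG}
If $\eps$ is small enough, then for large $T$, all $s\in I$ and all $u\in\mathcal Q$,
\begin{align}
|G_\zeta[u]-G_1[u]|&\le Cq[u],\qquad|\zeta-1|\le r_0,\label{Ga}\\
G_1'[u]&\ge cq[u]-CT^{-1}\|u\|^2,\label{Gb}
\end{align}
with some $c>0$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\eps$.

{\em The case $X=\R^d$.} With $J=\Im(\bar u\nabla u)$, we have
\[
G_\zeta[u]=\zeta H[u]+2\zeta\int\nabla\Phi\cdot J+\int\big(\zeta\nabla\Phi\cdot\nabla\Phi+\partial_s\Phi\big)|u|^2.
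\]
Insert $\nabla\Phi=\frac x{2\zeta s}+(\zeta-1)\nabla\Theta$ and $\partial_s\Phi=-\frac{|x|^2}{4\zeta s^2}$. This gives
\begin{equation}\label{Gc}
\frac{G_\zeta[u]-G_1[u]}{\zeta-1}=H[u]+\int\frac{|x|}s\,\partial_r\Theta\,|u|^2+2\zeta\int\nabla\Theta\cdot J+\zeta(\zeta-1)\int|\nabla\Theta|^2|u|^2.
\end{equation}
Expanding $(H+U)[e^{\pm2i\Theta}u]\ge0$ and using \eqref{HJ}, we get
\[
2\Big|\int\nabla\Theta\cdot J\Big|\le\frac12(H+U)[u]+2\eps M[u].
\]
Together with \eqref{UM} and \eqref{Gc}, this proves \eqref{Ga}. It also gives
\[
G'_1[u]\ge\tfrac12(H+U)[u]+(c_0-C\eps)M[u],
\]
which implies \eqref{Gb} for small $\eps$.

{\em The case $X=\Z^d$.} For an edge $e=(n,m)$ in direction $j$ which meets $\Lambda$, put
\begin{gather*}
\mu_e=\tfrac12\big(|u(n)|^2+|u(m)|^2\big),\qquad J_e=\Im\big(\overline{u(n)}u(m)\big),\qquad b_e=\nabla_e\Theta_X,\\
v_e=n_j/s,\qquad\xi_e=\arcsin\frac{v_e}{2\zeta},\qquad\phi_e=\nabla_e\Phi=\xi_e+(\zeta-1)b_e+O(T^{-1}).
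\end{gather*}
Direct computation gives
\begin{align*}
H_0\big(e^{i\Phi}u,e^{i\overline\Phi}u\big)&=\sum_e\big(\cos\phi_e\,|\nabla_eu|^2+(2-2\cos\phi_e)\mu_e+2\sin\phi_e\,J_e\big),\\
\langle(\partial_s\Phi)u,u\rangle&=-\zeta\sum_e(2-2\cos\xi_e)\mu_e+O(T^{-1})\|u\|^2.
\end{align*}
We expand in $b_e$, noting that $|b_e|\le\eps$, $2\zeta\sin\xi_e=v_e$ and $|J_e|\le|\nabla_eu|(2\mu_e)^{1/2}$. The result is
\begin{equation}\label{Gl}
G_\zeta[u]=\zeta\langle Vu,u\rangle+\sum_e\Big(\sqrt{\zeta^2-v_e^2/4}\;|\nabla_eu|^2+v_eJ_e+(\zeta-1)v_eb_e\mu_e\Big)+O(\mathcal E),
\end{equation}
where
\[
\mathcal E=\sum_e\Big(|b_e||\nabla_eu|\big(|\nabla_eu|+\mu_e^{1/2}\big)+b_e^2\mu_e\Big)+T^{-1}\|u\|^2.
\]

We now pass from sums to integrals. We have $b_e=\int k_e\,\partial_j\Theta\,dx$, where $k_e(x)=\int_0^1{\bf 1}_{K_n}(x-a{\bf e}_j)\,da$. Each $k_e$ is a probability density supported in $K_n\cup K_m$. The sum of the $k_e$ over all edges in direction $j$ equals $1$ almost everywhere. Let $D=(\sum_{e\ni n}|\nabla_eu|^2)^{1/2}$ on $K_n$, so that $\|D\|^2=2\|\nabla u\|^2$. On the support of $k_e$,
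\[
|\nabla_eu|\le D,\qquad\big|\mu_e^{1/2}-|\tilde u|\big|\le D,\qquad|v_e-x_j/s|\le CT^{-1}.
\]
Using also $b_e^2\le\int k_e|\nabla\Theta|^2$, and then \eqref{HJ}, we obtain
\begin{align*}
\mathcal E&+\Big|\sum_ev_eb_e\mu_e-\int\frac{|x|}s\,\partial_r\Theta\,|\tilde u|^2dx\Big|\\
&\le C\int\Big(|\nabla\Theta|\,D\,(D+|\tilde u|)+|\nabla\Theta|^2|\tilde u|^2\Big)dx+CT^{-1}\|u\|^2\\
&\le C\sqrt\eps\,\big(\|\nabla u\|^2+M[u]\big)+CT^{-1}\|u\|^2.
\end{align*}
The term $\sum_ev_eJ_e$ in \eqref{Gl} does not depend on $\zeta$. Also, $|\langle Vu,u\rangle|\le Cq[u]$, because $V=(H+U)-H_0-U$. This proves \eqref{Ga}.

The remainder in \eqref{Gl} is analytic in $\zeta$, so by Cauchy's inequality its derivative at $\zeta=1$ is also $O(\mathcal E)$. The derivative of $\sqrt{\zeta^2-v_e^2/4}$ at $\zeta=1$ is $(1-v_e^2/4)^{-1/2}$. This is at least $1+c_1$ for some $c_1>0$, since the $v_e$ are bounded away from zero. Consequently,
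\[
G'_1[u]\ge H[u]+(c_1-C\sqrt\eps)\|\nabla u\|^2+(c_0-C\sqrt\eps)M[u]-CT^{-1}\|u\|^2.
\]
By \eqref{UM}, this gives \eqref{Gb} for small $\eps$.
\end{proof}

We fix such an $\eps$. By \eqref{Ga} and Cauchy's inequalities, for $|\zeta-1|\le r_0/2$,
\begin{equation}\label{Gd}
|G_\zeta[u]-G_1[u]|+|G'_\zeta[u]-G'_1[u]|\le C|\zeta-1|\,q[u].
\end{equation}
Let $\zeta=\alpha-i\beta$, $\beta>0$, be sufficiently close to $1$. Since $G_\alpha[u]$ is real, \eqref{Gb} and \eqref{Gd} yield
\begin{equation}\label{diss}
\Im G_\zeta[u]=-\int_0^\beta\Re G'_{\alpha-i\beta'}[u]\,d\beta'\le-\frac c2\,\beta\,q[u]+C\beta T^{-1}\|u\|^2.
\end{equation}
Finally, Lemma \ref{lf} and \eqref{Tmean} show that for $s\in I$,
\begin{equation}\label{qf}
q[f(s)]\le CT^{-1},\qquad\int_X\Theta_X|f(s)|^2\le C.
\end{equation}

\medskip
{\bf 4.5.} Here we compare the Dirichlet evolution with the free wave, on average over short time intervals. Put
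\[
y(\sigma)=e^{itH_\Lambda}\psi(t),\qquad t=Te^\sigma,\quad0\le\sigma\le3\delta_0.
\]

\begin{lemma}\label{lav}
Let $0<\delta\le T^{-\kappa}$, $0\le\tau\le T^\kappa\delta$ and $0\le\sigma\le2\delta_0-\tau$. Then
\[
\frac1\delta\int_0^\delta\|y(\sigma+\tau+a)-y(\sigma+a)\|^2da\le CT^{-\kappa/2}.
\]
\end{lemma}

\begin{proof}
Let $s_1=Te^\sigma$ and $s_2=Te^{\sigma+\tau}$. Let $\mathcal T$ be the closed equilateral triangle with base $[1,e^\delta]$ lying in the lower half-plane. For $\zeta\in\mathcal T$ and $s\in[s_1,s_2]$, set
\[
w_\zeta(s)=e^{-i\Phi(\zeta,s)}\,e^{-i\zeta(s-s_1)H_\Lambda}\,e^{i\Phi(\zeta,s_1)}f(s_1),\qquad m(\zeta)=\langle w_\zeta(s_2),f(s_2)\rangle.
\]
Since $H_\Lambda$ is bounded below, $m$ is continuous on $\mathcal T$ and analytic inside.

Let $\beta=-\Im\zeta>0$ and $w=w_\zeta$. For $s>s_1$ we have $w(s)\in\mathcal Q$ and $\langle\partial_sw,v\rangle=-iG_\zeta(w,v)$ for all $v\in\mathcal Q$. Hence $\partial_s\|w\|^2=2\Im G_\zeta[w]$. By \eqref{diss} and Gronwall's inequality,
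\begin{equation}\label{en}
\int_{s_1}^{s_2}q[w(s)]\,ds\le C\beta^{-1}.
\end{equation}

Next, \eqref{res} gives $\partial_sf+iG_1f=e^{-iS}(\partial_s+iH)\psi=iVf+O(T^{-2})$ in $L^2$. As $G_1$ is Hermitian,
\[
\partial_s\langle w,f\rangle=-i(G_\zeta-G_1)(w,f)+\langle w,iVf\rangle+O(T^{-2})\|w\|.
\]
By \eqref{Gd}, \eqref{pol} and \eqref{qf}, the first term is at most $C\delta T^{-1/2}q[w]^{1/2}$ in modulus. For the second term we write $V=(H+U)-H_0-U$ and apply the Cauchy--Schwarz inequality to each summand:
\[
|\langle w,Vf\rangle|\le(H+U)[w]^{1/2}(H+U)[f]^{1/2}+\|w\|\,\|H_0f\|+\langle Uw,w\rangle^{1/2}\langle Uf,f\rangle^{1/2}.
\]
Here $\|H_0f\|\le CT^{-2}$ and $\|w\|\le T^{1/2}q[w]^{1/2}$. Using Lemma \ref{lf}, \eqref{UM} and $\delta\le T^{-\kappa}$, we find
\[
|\partial_s\langle w,f\rangle|\le CT^{-1/2-\kappa}q[w]^{1/2}.
\]
Since $s_2-s_1\le CT\tau$, this and \eqref{en} give
\[
\big|m(\zeta)-\|f(s_1)\|^2\big|\le CT^{-\kappa}(\tau/\beta)^{1/2}.
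\]
The right side is integrable along the two slanted sides of $\mathcal T$. By Cauchy's theorem,
\begin{equation}\label{cau}
\Big|\int_1^{e^\delta}\big(m(\zeta)-\|f(s_1)\|^2\big)d\zeta\Big|\le CT^{-\kappa}(\tau\delta)^{1/2}\le C\delta T^{-\kappa/2}.
\end{equation}

Now let $\zeta\in[1,e^\delta]$ be real. Then $\|w_\zeta(s_2)\|=\|f(s_1)\|$. Also $\|f(s_2)\|=\|f(s_1)\|+O(T^{-1})$, by \eqref{res}. Hence
\[
\|w_\zeta(s_2)-f(s_2)\|^2=2\Re\big(\|f(s_1)\|^2-m(\zeta)\big)+O(T^{-1}).
\]
Moreover, \eqref{qf} and the bounds $|e^{ia}-1|^2\le2|a|$ and $\|\partial_sf\|\le C/T$ give, for $s=s_1,s_2$,
\[
\|e^{i\Phi(\zeta,s)}f(s)-\psi(\zeta s)\|\le\|(e^{i(\zeta-1)\Theta_X}-1)f(s)\|+\|f(s)-f(\zeta s)\|\le C\delta^{1/2}.
\]
With $\zeta=e^a$ it follows that
\begin{align*}
\|y(\sigma+\tau+a)-y(\sigma+a)\|&=\|\psi(\zeta s_2)-e^{-i\zeta(s_2-s_1)H_\Lambda}\psi(\zeta s_1)\|\\
&\le\|w_\zeta(s_2)-f(s_2)\|+C\delta^{1/2}.
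\end{align*}
Squaring, integrating and applying \eqref{cau} proves the lemma.
\end{proof}

\medskip
{\bf 4.6.} To finish the proof of Theorem \ref{t1}, we remove first the averaging and then the Dirichlet condition. Let $n_0=\lceil T^\kappa\rceil$ and $\delta_k=n_0^{-k}$ for $k\ge1$, and put
\[
y_k(\sigma)=\frac1{\delta_k}\int_0^{\delta_k}y(\sigma+a)\,da.
\]
Let $0\le\sigma\le\delta_0$. We have $y_k(\sigma)=n_0^{-1}\sum_{j=0}^{n_0-1}y_{k+1}(\sigma+j\delta_{k+1})$, and $j\le T^\kappa$ in this sum. Also $\sigma\le1/2\le T^\kappa\delta_1$. So Lemma \ref{lav} gives
\[
\|y_k(\sigma)-y_{k+1}(\sigma)\|\le CT^{-\kappa/4},\qquad\|y_1(\sigma)-y_1(0)\|\le CT^{-\kappa/4}.
\]
Since $V$ is bounded, \eqref{res} implies $\|y'\|\le CT$. Hence $\|y(\sigma)-y_k(\sigma)\|\le CT^{-1}$ for $k=\lceil2/\kappa\rceil$. This $k$ does not depend on $T$, and we conclude that
\begin{equation}\label{sup}
\sup_{0\le\sigma\le\delta_0}\|y(\sigma)-y(0)\|\le CT^{-\kappa/4}.
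\end{equation}

For $T\le t\le e^{\delta_0}T$, let $u(t)=e^{-i(t-T)H_\Lambda}\psi(T)$ and $z=u-\psi$. By \eqref{sup}, $\|z\|\le CT^{-\kappa/4}$. Further, $\|H_\Lambda z\|\le\|H\psi(T)\|+\|H\psi(t)\|\le C$. Therefore
\[
\|\nabla z\|^2=\langle H_\Lambda z,z\rangle-\langle Vz,z\rangle\le CT^{-\kappa/4}.
\]
Put $\chi^T(x)=\chi(x/T)$. Then $\chi^Tu$ lies in the domain of $H$; in $\R^d$ this follows from interior elliptic regularity. Since $\chi^T=1$ near $\supp\psi(t)$,
\[
\|(\partial_t+iH)\chi^Tu\|=\|[H_0,\chi^T]z\|\le CT^{-1}(\|\nabla z\|+\|z\|)\le CT^{-1-\kappa/8}.
\]
Duhamel's formula and the identity $\chi^Tu=\psi+\chi^Tz$ now give \eqref{goal}. Theorem \ref{t1} is proved.

\medskip
{\bf 4.7.} We turn to Theorem \ref{t2}. Assume \eqref{two}. Lemma \ref{lU}, applied to $-V$, gives a function $U$ with $H_{-V}+U\ge0$ for which \eqref{Umean} holds. Testing this inequality on $\chi_R=(1-|x|/R)_+$, we get
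\[
\int_XV\chi_R^2\le\|\nabla\chi_R\|^2+\int_XU\chi_R^2\le C\big(R^{d-2}+R^{d-d/p}\big).
\]
Since $p<d$, condition \eqref{mean} holds, and by symmetry it also holds for $-V$. So Theorem \ref{t1} applies to both $V$ and $-V$. This proves (i).

On the lattice, $\mathcal JH_{-V}\mathcal J=4d-H_V$. Thus the hypothesis of (ii) is \eqref{two}, and
\[
e^{itH_V}e^{-itH_0}=\mathcal Je^{-itH_{-V}}e^{itH_0}\mathcal J.
\]
Hence the wave operators exist on $\cH_\cB\oplus\mathcal J\cH_\cB$. They are isometric there and intertwine $H_0$ with $H_V$. We have $h(\cB)=[0,2d)$ and $h(\cB+(\pi,\dots,\pi))=(2d,4d]$. As $d\ge2$, the coarea formula shows that the restriction of $H_0$ to this subspace has a.c.\ spectrum of infinite multiplicity almost everywhere on $[0,4d]$. So the same is true of $H_V$. Its spectrum outside $[0,4d]$ is discrete, and (ii) follows.

For (iii), note that $V_*\in L^d(X)$ because $d\ge2$. By Proposition \ref{pLT}, $L_{d/2}(\pm V_*)<\infty$. Let $V=\pm V_*$, and let $F$ correspond to a vector $u\ne0$ as in Proposition \ref{pfree} (i). For large $T$ put $\Gamma(t,v)=\int_T^tV(sv)\,ds$.

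On $\supp F$, the function $|V(sv)|$ is comparable to $(s\ln s)^{-1}$, and the first two $v$-derivatives of $V(sv)$ are $O((s\ln s)^{-1})$. As $\int^\infty(s\ln s)^{-1}ds=\infty$, there is $t_*>T$ such that $c\le|\Gamma(t_*,\cdot)|\le1$ on $\supp F$, with $c>0$ independent of $T$. The function $F_1=e^{-i\Gamma}F$ is uniformly bounded in $C^2$ for $T\le t\le t_*$, and $\psi_{\partial_tF_1}=-iV\psi_{F_1}$. By \eqref{res}, $\|(\partial_t+iH_V)\psi_{F_1}\|\le Ct^{-2}$ on this interval. Consequently,
\[
\|e^{it_*H_V}\psi_F(t_*)-e^{iTH_V}\psi_F(T)\|\ge\|\psi_F(t_*)-\psi_{F_1}(t_*)\|-CT^{-1}\ge c'>0
\]
for all large $T$. So the limit $\Omega_+u$ does not exist, and neither does $\Omega_-\bar u$.

\medskip
{\bf 4.8.} It remains to prove Corollary \ref{cor}. In case (i) we may assume $p>d/2$, since $V$ is bounded. Proposition \ref{pLT} gives $L_{p-d/2}(V)<\infty$, and \eqref{mean} is immediate. So Theorem \ref{t1} applies.

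In case (ii), integration by parts gives
\[
|\langle Vu,u\rangle|\le\tfrac12\|\nabla u\|^2+\int\big(2|A|^2+|Q|\big)|u|^2,\qquad u\in C_0^\infty(\R^d).
\]
By the variational principle and Proposition \ref{pLT}, condition \eqref{two} holds with $\gamma=p-d/2$. So Theorem \ref{t2} (i) applies.

In case (iii) we may assume $r>d$. Choose $p$ with $r<2p<2d$. The field $k=\nabla\Delta^{-1}b$ satisfies $\dv k=b$ and $|k(x)|\le C(1+|x|)^{1-d}$. The Marcinkiewicz--Zygmund inequality and Young's inequality give, for finite sums,
\begin{align*}
\mathbb E\int\Big|\sum_nv_n\alpha_nk(x-n)\Big|^{2p}dx&\le C\int\Big(\sum_nv_n^2(1+|x-n|)^{2-2d}\Big)^pdx\\
&\le C\Big(\sum_n|v_n|^r\Big)^{2p/r}.
\end{align*}
Here we used that $p>r/2$ and that $(1+|n|)^{2-2d}\in\ell^s(\Z^d)$ for every $s>1$. Hence the series $A=\sum_nv_n\alpha_nk(\cdot-n)$ converges in $L^{2p}$ of the product measure. Almost surely $A\in L^{2p}(\R^d)$ and $V=\dv A$, so case (ii) applies.

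\end{document}
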